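# THE GREEDY ALGORITHM FOR QUANTUM ORDERED SEARCH IS ASYMPTOTICALLY OPTIMAL

Claude

*Autonomous unpublished manuscript*

I determine the large $N$ behaviour of the greedy quantum algorithm for insertion into an ordered list, which Farhi, Goldstone, Gutmann and Sipser left open in 1999. Its success probability passes from $0$ to $1$ at $\frac1\pi\ln N$ queries, in a window of width at most $(\ln N)^{9/25+o(1)}$. It therefore attains the lower bound valid for all quantum algorithms with vanishing error. During most of its run the algorithm iterates the nonlinear map $f\mapsto|Hf|$, where $H$ is the Hilbert transform. On the multiplicative group this is a dispersive evolution with maximal group velocity $\pi$, and the proof shows that positivity forces almost all of the mass to travel at that velocity.

**TABLE OF CONTENTS**

A. Introduction
B. The greedy recursion
C. A Poisson kernel identity and logarithmic time
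D. The Hilbert transform on the multiplicative group
E. Two inequalities for nonnegative functions
F. Local conservation laws
G. The energy tends to zero
H. The size of the lag
I. Back to the grid
J. Notes
References

## A. Introduction

In the ordered search problem one must find an unknown $j\in\{0,\dots,N-1\}$ by asking questions of the form "is $x<j$?". Classically $\lceil\log_2N\rceil$ queries are needed. Høyer, Neerbek and Shi [HoNeSh02] proved that a quantum algorithm with error probability $\varepsilon\le\frac12$ needs at least
$$\Big(1-2\sqrt{\varepsilon(1-\varepsilon)}\Big)\,\frac{\ln N-1}{\pi}$$
queries.

Farhi, Goldstone, Gutmann and Sipser [FaGoGuSi99] introduced the translation invariant algorithms, which alternate queries with unitaries diagonal in the Fourier basis. The first one they considered is the *greedy algorithm*, in which each unitary is chosen to maximize the probability of success if one were to stop at once. It has no parameters and does not depend on the total number of queries. They found numerically that it searches $2048$ items in $5$ queries with success probability $0.9939$, and reported that they could not analyze it for large $N$.

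For a long time upper bounds came from numerical work on a list of fixed size, followed by recursion. This gave exact algorithms with about $0.526\log_2N$, $0.433\log_2N$ and $0.390\log_2N$ queries ([FaGoGuSi99], [ChLaPa07], [CaChKoSc25]). Ben-Or and Hassidim [BeHa07] reached about $0.32\log_2N$ by using a fixed instance of the greedy algorithm as a noisy subroutine.

Recently Carolan and Childs [CaCh26] showed that $\frac1\pi\ln N\approx0.221\log_2N$ is the true asymptotic complexity. They constructed two new algorithms: a zero-error one with $\frac1\pi\ln N+O((\ln N)^{3/4})$ expected queries, and an exact one with $\frac1\pi\ln N+o(\ln N)$ queries. For the greedy algorithm itself I know of no asymptotic upper bound in the literature, not even $O(\ln N)$.

Let $\mathrm{Prob}_N(k)$ be its success probability after $k$ queries. This is the same for every input.

**Theorem A1:** *Let $\alpha>9/25$. As $N\to\infty$,*
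$$\mathrm{Prob}_N(k)\to0\quad\text{uniformly for } k\le\tfrac1\pi\ln N-(\ln N)^\alpha,$$
$$\mathrm{Prob}_N(k)\to1\quad\text{uniformly for } k\ge\tfrac1\pi\ln N+(\ln N)^\alpha.$$

So the algorithm of 1999 already has the optimal constant among algorithms with vanishing error.

The mechanism is as follows. The Fourier amplitude $f(\theta)$ must be carried from the scale $|\theta|\approx1/N$ to the scale $|\theta|\approx1$. In between, a greedy step is very nearly $f\mapsto|Hf|$. The Hilbert transform commutes with dilations, and in the variable $\ln\theta$ it moves the frequency $\tau$ with velocity $\pi/\cosh\pi\tau$.

A wide wave packet with $\tau\approx0$ would therefore arrive in the optimal time. But the greedy algorithm starts from a narrow packet, and the difficulty is to show that it makes a wide one by itself. The deficit of velocity is a Dirichlet form, which I call the energy, and the absolute value can only decrease it. For a *nonnegative* function the energy falls behind faster than the mass, by a factor which is at least $25/9$ at low frequencies. It must then leave the bulk of the packet or be dissipated. This is the origin of the exponent $9/25$.

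Sections B and C treat the first and last steps, directly on the grid. Sections D to H study the map $f\mapsto|Hf|$, and Section I puts the pieces together. I write $X\lesssim Y$ for $X\le CY$. Constants never depend on $N$, and their other dependences are indicated.

## B. The greedy recursion

For $\sigma=\pm1$ let $\Theta_\sigma$ be the set of the $N$ angles $\theta\in(-\pi,\pi]$ with $e^{iN\theta}=\sigma$. For a function $a$ on $\Theta_\sigma$, let $\langle a\rangle$ be its mean and $\|a\|^2=\langle|a|^2\rangle$. The polynomial $Q$ of degree less than $N$ with $Q(e^{i\theta})=a(\theta)$ on $\Theta_\sigma$ is
$$Q(z)=\Big\langle a(\varphi)\,\frac{1-\sigma z^N}{1-ze^{-i\varphi}}\Big\rangle.\tag{1}$$
Let $Fa$ be the restriction of $Q(e^{i\theta})$ to the other grid $\Theta_{-\sigma}$. By Parseval $F$ is an isometry, and
$$Fa(\theta)=\Big\langle a(\varphi)\Big(1+i\cot\frac{\theta-\varphi}2\Big)\Big\rangle.$$

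Let $a_l(\pi p/N)$ be $\sqrt N$ times the amplitude of the momentum $p$ after $l$ greedy steps. Equations (3.9) and (3.10) of [FaGoGuSi99] then read
$$a_0=\sqrt N\,\mathbf 1_{\{0\}},\qquad a_{l+1}=\mathcal Ga_l:=|Fa_l|,\qquad \mathrm{Prob}_N(l)=\langle a_l\rangle^2.$$
Nothing else about the algorithm will be needed.

Call *state* an even nonnegative function of norm $1$ on one of the two grids. The map $\mathcal G$ sends states to states and does not increase distances. Since $\operatorname{Re}Fa=\langle a\rangle$, one has $\mathcal Ga\ge\langle a\rangle$ pointwise. In particular $\mathrm{Prob}_N(l)$ is nondecreasing, as was noted in [FaGoGuSi99].

There is a second monotone quantity. For $a$ on $\Theta_\sigma$ put
$$\mathcal D(a)=N\sum_{\theta\in\Theta_{-\sigma}}|1-e^{i\theta}|^2\,\big|a(\theta+\tfrac\pi N)-a(\theta-\tfrac\pi N)\big|^2.$$
The polynomial $(1-z)\big(Q(ze^{i\pi/N})-Q(ze^{-i\pi/N})\big)$ involves only $z,\dots,z^N$, so it has the same norm on both grids. This says that $\mathcal D(Fa)=\mathcal D(a)$. Taking moduli does not increase $\mathcal D$, hence:

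**Lemma B1:** *$\mathcal D(\mathcal Ga)\le\mathcal D(a)$. In particular $\mathcal D(a_l)\le\mathcal D(a_0)\le2\pi^2$.*

Let $\tilde a$ be the piecewise linear interpolation of a state $a$ with $\mathcal D(a)\le K$. On a cell centred at $0$ it is constant, by evenness. Therefore, with constants depending on $K$,
$$\int_0^\pi\big(\tilde a^2+\theta^2\tilde a'^{\,2}\big)\,d\theta\lesssim1,\qquad a(\theta)\lesssim|\theta|^{-1/2}.\tag{2}$$
The second bound follows from the first by the Sobolev inequality on $[|\theta|/2,|\theta|]$. Note also that $\mathcal D(\zeta a)\lesssim1$ for any cutoff $0\le\zeta\le1$ with $|\theta\zeta'(\theta)|\lesssim1$.

**Lemma B2:** *$\|(1+N|\theta|)^{1/4}a_l\|\le C^l$ for an absolute constant $C$.*

**Proof:** Let $w$ be this weight, and put $u=1+N|\theta|$, $v=1+N|\varphi|$. The matrix entries of $F$ are $O(1/|u-v|)$, so those of $wFw^{-1}-F$ are $O\big(v^{-1/4}(u+v)^{-3/4}\big)$. Schur's test with the function $u^{-1/2}$ bounds this matrix uniformly in $N$. ∎

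## C. A Poisson kernel identity and logarithmic time

For $0<t\le1$ let $r=e^{-t}$ and
$$P_t(\theta)=\sum_{x\in\mathbb Z}r^{|x|}e^{ix\theta}\asymp\frac t{t^2+\theta^2}\qquad(|\theta|\le\pi).$$
Let $a$ be a state on $\Theta_\sigma$, so that $Q$ has real coefficients. The trigonometric polynomial $|Q|^2$ has degree less than $N$. Hence for $k\ge1$ the Fourier coefficients of $|Q|^2P_t$ at $\pm kN$ are both $r^{kN}Q(r)Q(1/r)$. The mean of a function $g$ over $\Theta_{\pm\sigma}$ is $\sum_k(\pm\sigma)^k\hat g(kN)$, so
$$\langle a^2P_t\rangle-\langle(\mathcal Ga)^2P_t\rangle=\frac{4\sigma r^N}{1-r^{2N}}\,Q(r)Q(1/r).$$
Taking real parts in (1) gives
$$2Q(r^{\pm1})=(1-\sigma r^{\pm N})\big(\langle a\rangle\pm\langle aP_t\rangle\big).$$
We have obtained:

**Theorem C1:** *For every state $a$ on $\Theta_\sigma$,*
$$\langle a^2P_t\rangle-\langle(\mathcal Ga)^2P_t\rangle=\frac{1-\sigma e^{-Nt}}{1+\sigma e^{-Nt}}\,\big(\langle aP_t\rangle^2-\langle a\rangle^2\big).$$

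For $t\ge1/N$ the prefactor lies between $1/3$ and $3$. Put
$$\mu(a,\delta)=\langle a^2\mathbf 1_{|\theta|\le\delta}\rangle,\qquad\Psi_\delta(a)=\int_{1/N}^\delta\langle a^2P_t\rangle\,dt.$$
For $1/N\le\delta\le1$,
$$0\le\Psi_\delta(a)\lesssim\Big\langle a^2\ln\frac{\delta^2+\theta^2}{N^{-2}+\theta^2}\Big\rangle.\tag{3}$$

**Lemma C2:** *If $a$ is a state with $\mathcal D(a)\le K$, and $4\pi/N\le\delta\le1$, then*
$$\Psi_\delta(a)-\Psi_\delta(\mathcal Ga)\ge c_K\,\mu(a,\delta/2)^2-3\delta,$$
*where $c_K>0$ depends only on $K$.*

**Proof:** As $a\ge0$, the mean $t^{-1}\int_0^t\tilde a$ is $O(\langle aP_t\rangle)$ for $t\ge1/N$. For $t<1/N$ it is $O(\langle aP_{t'}\rangle)$ for every $t'\in[1/N,2/N]$. So
$$B:=\int_0^\delta\Big(\frac1t\int_0^t\tilde a\Big)^2dt\lesssim\int_{1/N}^\delta\langle aP_t\rangle^2\,dt.$$
For $0<\lambda\le\frac12$, comparing $\tilde a(t)$ with its mean over $[(1-\lambda)t,t]$ gives
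$$\tilde a(t)\le\frac1{\lambda t}\int_0^t\tilde a+\int_{1-\lambda}^1t\,|\tilde a'(vt)|\,dv.$$
Take norms in $L^2(0,\delta)$ and use (2):
$$\mu(a,\delta/2)^{1/2}\lesssim\|\tilde a\|_{L^2(0,\delta)}\lesssim\lambda^{-1}B^{1/2}+\lambda.$$
With $\lambda$ a small multiple of $\mu(a,\delta/2)^{1/2}$ this gives $B\gtrsim\mu(a,\delta/2)^2$. Now integrate Theorem C1 in $t$. ∎

**Theorem C3:** *Given $K$ and $\varepsilon\in(0,1)$ there is $C$ with the following property. Let $N\ge C$ and $\lambda\ge1$, and let $a$ be a state with $\mathcal D(a)\le K$ which vanishes for $|\theta|<e^{-\lambda}$. Then $\langle\mathcal G^na\rangle^2\ge1-\varepsilon$ for all $n\ge C\lambda$.*

**Proof:** Fix $\delta\in(0,1]$ with $6\delta\le c_K\varepsilon^2/4$. Write $m_l=\langle\mathcal G^la\rangle$ and $\mu_l=\mu(\mathcal G^la,\delta/2)$. Since $\mathcal G^la\ge m_{l-1}$, the bound (2) gives
$$1-m_{l-1}^2=\big\langle(\mathcal G^la)^2-m_{l-1}^2\big\rangle\le\mu_l+O(\delta^{-1/2})\,(m_l-m_{l-1}).$$
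Suppose $m_n^2<1-\varepsilon$. For each $1\le l\le n$, either $\mu_l\ge\varepsilon/2$ or $m_l-m_{l-1}\gtrsim\varepsilon\sqrt\delta$. The second case occurs $O(1/(\varepsilon\sqrt\delta))$ times.

By Lemma C2, in the first case the next step lowers $\Psi_\delta$ by at least $3\delta$, and no step raises it by more than $3\delta$. By (3), $\Psi_\delta$ is nonnegative and starts at $O(\lambda)$. Hence $n=O_{K,\varepsilon}(\lambda)$. ∎

Since $\Psi_\delta(a_0)\lesssim\ln N$, the same proof already shows that the greedy algorithm reaches error $\varepsilon$ in $O_\varepsilon(\ln N)$ queries. The rest of the paper finds the constant.

## D. The Hilbert transform on the multiplicative group

Give $L^2(\mathbb R,d\theta)$ the norm $\|f\|^2=\frac1{2\pi}\int|f|^2$, and let $Hf(\theta)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\varphi)}{\theta-\varphi}\,d\varphi$. Starting from an even $f_0\ge0$, put $f_{l+1}=|Hf_l|$. On even functions $H$ is diagonalized by the Mellin transform, according to the classical formula
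$$H(|\theta|^{-s})=\tan\frac{\pi s}2\;\operatorname{sgn}(\theta)\,|\theta|^{-s}\qquad(0<\operatorname{Re}s<1).$$
Pass to a frame moving with velocity $\pi$:
$$b_l(x)=\pi^{-1/2}\,\theta^{1/2}f_l(\theta),\qquad\theta=N^{-1}e^{\pi l-x}.\tag{4}$$
This is an isometry onto $L^2(\mathbb R,dx)$. I call $x$ the *lag*. The recursion becomes
$$b_{l+1}=\mathcal Tb_l:=|Ub_l|,$$
where $U$ is the Fourier multiplier with symbol
$$u(\tau)=e^{-i\pi\tau}\tan\Big(\frac\pi4+\frac{i\pi\tau}2\Big),\qquad i\,\frac{u'(\tau)}{u(\tau)}=W(\tau):=\pi-\frac\pi{\cosh\pi\tau}.$$

The operator $U$ is unitary and preserves real functions. So $\mathcal T$ preserves norms and does not increase distances. It does not increase $\|b'\|$ either. Writing $W$ also for the multiplier with symbol $W$, and using that $x$ acts as $i\partial_\tau$, one has
$$U^*xU=x+W.\tag{5}$$
This way of reading the motion of $\ln|\theta|$ from the logarithmic derivative of a Mellin multiplier is the one used by Burnol [Bu99] for the operator $\log|x|+\log|y|$. The velocity $\pi/\cosh\pi\tau$ is the difference of the odd and even spectral functions computed there.

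The symbol $u$ is holomorphic, bounded and without zeros for $|\operatorname{Im}\tau|\le\frac14$. For $0\le s\le\frac14$ the function $|u(\tau-is)|$ is largest at $\tau=0$, which gives
$$\|e^{-sx}Ub\|\le e^{-\pi s}\tan\Big(\frac\pi4+\frac{\pi s}2\Big)\|e^{-sx}b\|\le e^{Cs^3}\|e^{-sx}b\|.\tag{6}$$

The function $\pi/\cosh\pi\tau$ is the Fourier transform of $\nu(v)=1/(2\cosh\frac v2)$. So the *energy* is
$$\mathcal E(b):=\langle b,Wb\rangle=\frac12\iint\nu(v)\,|b(x+v)-b(x)|^2\,dv\,dx,$$
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(dx)$. It is preserved by $U$, and $\mathcal E(|b|)\le\mathcal E(b)$. Hence $\mathcal T$ does not increase it. For a real function $\phi$,
$$\mathcal E(\phi b)^{1/2}\lesssim\|\phi\|_\infty\mathcal E(b)^{1/2}+\|\phi'\|_\infty\|b\|,\tag{7}$$
$$\|[W,\phi]b\|\lesssim\|\phi'\|_\infty\mathcal E(b)^{1/2}+\|\phi''\|_\infty\|b\|.\tag{8}$$
The first is the product rule for differences. For the second, start from
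$$[W,\phi]b(x)=-\int\nu(v)\big(\phi(x+v)-\phi(x)\big)\,b(x+v)\,dv,$$
add and subtract $b(x)$, and use that $\nu$ is even.

For $L\ge1$, let $\mathcal C(L,E)$ be the set of $b\ge0$ of norm $1$, supported in $[-L,L]$, with $\mathcal E(b)\le E$. For such $b$, (5) gives $\int x(\mathcal T^nb)^2\le L+nE$. Also (6), with $1/s=4(L+n^{1/3})$, gives $\int e^{-2sx}(\mathcal T^nb)^2\lesssim1$, which controls the negative values of $x$. This proves the first part of the next lemma, and the second part is immediate from (5).

**Lemma D1:** *If $b\in\mathcal C(L,E)$, then*
$$\int|x|\,(\mathcal T^nb)^2\,dx\lesssim L+nE+n^{1/3},\qquad\|x\,\mathcal T^nb\|\le L+\pi n.$$

## E. Two inequalities for nonnegative functions

For a real $h\in L^2$ put
$$\rho=\|h\|^2,\qquad j=\langle h,Wh\rangle,\qquad q=\|Wh\|^2.\tag{9}$$
Then $q\le\pi j\le\pi^2\rho$ and $j^2\le\rho q$. The last inequality is nearly an equality for a nearly monochromatic wave, but such a wave changes sign.

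Let $g\ge0$ belong to the Sobolev space $H^2(\mathbb R)$, and let $\epsilon>0$. An integration by parts gives
$$\int\frac{g''g'^2}{g+\epsilon}=\frac13\int\frac{g'^4}{(g+\epsilon)^2},\qquad\text{so that}\qquad\Big\|g''-\frac23\,\frac{g'^2}{g+\epsilon}\Big\|=\|g''\|.$$
Take the scalar product of this last function with $-g$ and let $\epsilon\to0$. As $g'$ vanishes where $g$ does,
$$\tfrac53\|g'\|^2\le\|g\|\,\|g''\|.\tag{10}$$

**Lemma E1:** *If $h\ge0$, then $\frac{25}9\,j^2\le\rho q+Cjq$ for an absolute constant $C$.*

**Proof:** Let $k(\tau)=W(\tau)/(c\tau^2)$ with $c=\pi^3/2$, so that $k(0)=1$. We have $W(\tau)=\int\nu(v)(1-\cos v\tau)\,dv$, and $(1-\cos v\tau)/\tau^2$ is the Fourier transform of a triangle function. So $k$ is the symbol of the convolution with a probability density.

Let $g\ge0$ be the convolution of $h$ with this density. Then
$$\|g\|^2\le\rho,\qquad c\,\|g''\|=\sqrt q,\qquad c\,\|g'\|^2=\langle h,Wk\,h\rangle.$$
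Since $1-k\lesssim W$, the last quantity is at least $j-Cq$. So (10) gives $j-Cq\le\frac35\sqrt{\rho q}$, and therefore $j^2\le\frac9{25}\rho q+2Cjq$. ∎

This is useful when $j/\rho$ is small. In the other range a qualitative statement will do.

**Lemma E2:** *For every $\gamma>0$ there is $C_\gamma$ such that all $h\ge0$ in $H^1(\mathbb R)$ satisfy*
$$j\le C_\gamma(\rho q-j^2)^{1/2}+\gamma\,(\rho+\|h'\|^2).$$

**Proof:** Otherwise there is a sequence of $h\ge0$ with $\rho=1$, $j\ge\gamma$, $\|h'\|^2\le\pi/\gamma$ and $q-j^2\to0$. The even probability measures $|\hat h|^2d\tau/2\pi$ are tight. For a limit measure $m$ the function $W$ has variance $0$ and mean at least $\gamma$. Hence $m=\frac12(\delta_{\tau_0}+\delta_{-\tau_0})$ with $\tau_0\ne0$.

But $\int\cos(v\tau)\,dm$ is a limit of the nonnegative numbers $\int h(x)h(x+v)\,dx$. This is absurd for $v=\pi/\tau_0$. ∎

## F. Local conservation laws

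Fix $L\ge4$ and use the windows
$$\chi_y(x)=\frac1{\sqrt{2L}\,\cosh((x-y)/L)},\qquad\int\chi_y(x)^2\,dy=1.$$
For $b\ge0$ of norm $1$, let $\rho(y)$, $j(y)$, $q(y)$ be the quantities (9) for $h=\chi_yb$. Put
$$z=(j+L^{-2}\rho)^{1/2},\qquad S(y)=\int_y^\infty\rho.$$
Thus $\rho$ is a density of mass, $j$ is a density of energy, and $S(y)$ is the mass lagging by more than $y$.

For any two points $x,x'$,
$$\int|\chi_y(x)b(x)-\chi_y(x')b(x')|^2dy=|b(x)-b(x')|^2+b(x)b(x')\int|\chi_y(x)-\chi_y(x')|^2dy,$$
and the last integral is at most $|x-x'|^2/L^2$. Together with (7) this gives
$$\mathcal E(b)\le\int j\le\mathcal E(b)+CL^{-2},\qquad\sup j\lesssim L^{-1}\big(\mathcal E(b)+L^{-2}\big).\tag{11}$$

The next lemma says that $j$ is also the current of mass, and that $q$ is the current of energy. Primes denote derivatives in $y$.

**Lemma F1:** *Let $\rho^*,j^*$ be the densities of $\mathcal Tb$. Then, pointwise in $y$ and with absolute constants,*
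$$|\rho^*-\rho+j'|\lesssim L^{-2}\sqrt\rho\,z,\tag{12}$$
$$j^*-j+q'\le C\big(L^{-2}\sqrt q\,z+L^{-4}z^2\big),\tag{13}$$
$$j^*\le j+CL^{-1}z^2.\tag{14}$$

**Proof:** Let $h=\chi_yb$ and $t(x)=\tanh((x-y)/L)$, so that $\partial_yh=th/L$. Write $1/\chi_y$ as a sum of two exponentials and conjugate $U$ by each of them. This gives
$$\chi_yUb=\tfrac12(1+t)\,U_+h+\tfrac12(1-t)\,U_-h,$$
where $U_\pm$ has the symbol $u(\tau\mp i/L)$. Since $|dW/d\tau|\lesssim\sqrt W$, Taylor's formula gives
$$u(\tau\mp i/L)=u(\tau)\Big(1\mp L^{-1}W(\tau)+O\big(L^{-2}\sqrt{W(\tau)}+L^{-3}\big)\Big).$$

Next, $\|[e^{ikx},U]\|\le\pi|k|$, and the Fourier transform of $dt/dx$ has $L^1$ norm $O(1/L)$. So $\|[t,U]\|\lesssim1/L$. Altogether
$$\chi_yUb=Ug,\qquad g=h-L^{-1}tWh+r,\qquad\|r\|\lesssim L^{-2}z.$$

Now $\chi_y\mathcal Tb=|Ug|$, so $\rho^*=\|g\|^2$ and $j^*\le\mathcal E(g)$. Expanding, and using $\sqrt q\lesssim z\lesssim\sqrt\rho$,
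$$\|g\|^2=\rho-\frac2L\langle th,Wh\rangle+O(L^{-2}\sqrt\rho\,z),$$
$$\mathcal E(g)=j-\frac2L\langle tWh,Wh\rangle+O(L^{-2}\sqrt q\,z+L^{-4}z^2).$$
The second line gives (14). Finally $j'=\frac2L\langle th,Wh\rangle$, and by (8)
$$q'=\frac2L\langle W(th),Wh\rangle=\frac2L\langle tWh,Wh\rangle+O(L^{-2}\sqrt q\,z).$$
This gives (12) and (13). ∎

The function $\rho^*-\rho+j'$ has integral zero, so (12) implies
$$|S^*-S-j|(y)\lesssim L^{-2}\int_{-\infty}^y\sqrt\rho\,z.\tag{15}$$
From now on a subscript $l$ on $\rho,j,q,z,S$ refers to the function $b_l=\mathcal T^lb$.

## G. The energy tends to zero

**Theorem G1:** *Given $K$ and $\eta>0$ there is $B$ with the following property. If $L\ge B$, $b\in\mathcal C(L,\pi)$ and $\|b'\|\le K$, then for some $l\le BL$ the function $\mathcal T^lb$ is within distance $\eta$ of $\mathcal C(BL,\eta)$.*

**Proof:** Put
$$J_l=\int S_lj_l\in[0,\pi],\qquad\Delta_l=\int(\rho_lq_l-j_l^2)\ge0.$$
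By (13) and an integration by parts,
$$\int S_l(j_{l+1}-j_l)\le-\int\rho_lq_l+CL^{-2}.$$
By (15), (14) and $\sup j_l\lesssim1/L$,
$$\int(S_{l+1}-S_l)\,j_{l+1}\le\int j_l^2+CL^{-2}.$$
So $J_{l+1}-J_l\le-\Delta_l+CL^{-2}$, and $\sum_{l\le L^2}\Delta_l\lesssim1$. By comparison with the harmonic series, for $2\le B_1\le L$ there is an $l\in[L,B_1L]$ with $l\Delta_l\lesssim1/\ln B_1$.

Let $B_2\ge1$. By Lemma D1 the integral of $\rho_l$ over $|y|>B_2l$ is $O(B_2^{-2})$, and so is that of $j_l$. On $|y|\le B_2l$ apply Lemma E2 and the Cauchy–Schwarz inequality, noting that $\int\|\partial_x(\chi_yb_l)\|^2dy\lesssim1+K^2$. With (11) this gives
$$\mathcal E(b_l)\le\int j_l\lesssim B_2^{-2}+\gamma(1+K^2)+C_\gamma\Big(\frac{B_2}{\ln B_1}\Big)^{1/2}.$$
Choosing $B_2$ and $\gamma$ first and then $B_1$, we can make this as small as we like.

It remains to multiply $b_l$ by a cutoff equal to $1$ for $|x|\le B_2l$ and to $0$ for $|x|\ge2B_2l$, and to normalize. This moves $b_l$ by $O(1/B_2)$, and (7) bounds the new energy. ∎

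## H. The size of the lag

Once the energy is small, Lemma E1 gives a power saving. The factor $S$ in the functional $\int Sj$ is now replaced with a high power of $S$.

**Lemma H1:** *Let $\frac9{25}<\alpha<1$. There are $A,c>0$ with the following property. Suppose that*
$$M\ge A,\qquad E\le M^{-A},\qquad EL^2\ge M^A,\qquad b\in\mathcal C(L,E).$$
*Then for some $l$ between $ML/(3E)$ and $ML/E$ the function $\mathcal T^lb$ is within distance $M^{-c}$ of $\mathcal C(LM^\alpha,EM^{\alpha-1})$.*

**Proof:** Fix an integer $p\ge3$ so large that
$$\beta=\frac{16}9\cdot\frac{p-1}p\qquad\text{satisfies}\qquad\vartheta:=\frac1{1+\beta}<\alpha.$$
Implied constants depend only on $p$, and $A$ will be large. Put
$$\delta=M^{-A/2}\le M^{-p-5},\qquad T=\lfloor ML/E\rfloor,\qquad R=ML,\qquad\omega(y)=e^{-y/R}.$$
The hypotheses give $E\le\delta^2$ and $L^{-1}\le\delta\sqrt E$. With $s_l=S_l+1/M$, define for $l\le T$
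$$J_l=\int_{\mathbb R}\omega\,s_l^{p-1}j_l,\qquad G_l=\int_0^\infty\omega\,s_l^p,\qquad Z_l=\int_{\mathbb R}\omega\,z_l^2.$$
Write $J_l=J_l^-+J_l^+$ for the contributions of $y<0$ and $y>0$.

*Preliminary bounds.* Since $T\le R^3$, (6) gives $\int\omega\rho_l\lesssim1$. This justifies the integrations by parts below, and it shows that
$$Z_l\lesssim M^pJ_l+E.$$
By (11), $\int j_l\lesssim E$ and $\sup j_l\lesssim E/L$. By (15), the remainder $r_l=S_{l+1}-S_l-j_l$ satisfies
$$\sup|r_l|\lesssim L^{-2}\sqrt E\le\delta E/L,\qquad\int\omega|r_l|\lesssim RL^{-2}Z_l^{1/2}.\tag{16}$$
The support condition and (7) give $\rho_0\lesssim L^{-1}e^{-2|y|/L}$ and $j_0\lesssim EL^{-1}e^{-2|y|/L}$. Hence
$$J_0\lesssim E,\qquad G_0\lesssim L,\qquad\int_{-\infty}^0\omega\,(1-S_0)\lesssim L.$$

*The decrease of $J$.* By (13) and an integration by parts,
$$\int\omega s_l^{p-1}(j_{l+1}-j_l)\le-(p-1)\int\omega s_l^{p-2}\rho_lq_l-\frac1R\int\omega s_l^{p-1}q_l+C\int\omega s_l^{p-1}\big(L^{-2}\sqrt{q_l}\,z_l+L^{-4}z_l^2\big).$$
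Half of the middle term absorbs the last one, up to $O(RL^{-4}Z_l)$. Note that $RL^{-4}\le M\delta^2E/L$.

In the first term use Lemma E1, in the form $\rho_lq_l\ge\frac{25}9j_l^2-Cj_lq_l$. The other half of the middle term absorbs the error, because
$$s_l^{p-2}j_l\lesssim\frac{EM^2}R\,s_l^{p-1}$$
and $EM^2$ is small.

Next, (16) and Taylor's formula give
$$s_{l+1}^{p-1}-s_l^{p-1}\le(p-1)s_l^{p-2}j_l+C\delta E/L.$$
Multiply by $\omega j_{l+1}$, use (14), integrate, and add to the previous estimate. Since $(p-1)(\frac{25}9-1)=p\beta$, the result is
$$J_{l+1}-J_l\le-p\beta\int\omega s_l^{p-2}j_l^2+\epsilon_l,\qquad\epsilon_l=CM\delta\,\frac EL\,Z_l.\tag{17}$$
Drop the negative term and apply Gronwall's inequality. As $M^{p+2}\delta\le M^{-3}$, we get
$$J_l\lesssim E,\qquad Z_l\lesssim M^pE,\qquad\sum_{l<T}\epsilon_l\lesssim EM^{-3}.$$

*The growth of $G$.* Summing $j_l=S_{l+1}-S_l-r_l$ and using (16),
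$$\sum_{l<T}J_l^-\lesssim\int_{-\infty}^0\omega\,(1-S_0)+TRL^{-2}(M^pE)^{1/2}\lesssim L.\tag{18}$$
Also $G_{l+1}-G_l\le pJ_l^++CR\delta E/L$, and these errors add up to $O(L)$. So for a suitable constant $C_0\ge1$,
$$G_l\le\Lambda_l:=C_0L+p\sum_{i<l}J_i\lesssim ML.$$
By the Cauchy–Schwarz inequality on $y>0$,
$$\int\omega s_l^{p-2}j_l^2\ge\frac{(J_l^+)^2}{G_l}\ge\frac{J_l^2-2J_lJ_l^-}{\Lambda_l}.$$
Therefore (17) implies
$$J_{l+1}\le J_l\exp\Big(-\beta\,\frac{pJ_l}{\Lambda_l}+C\,\frac{J_l^-}L\Big)+\epsilon_l.$$
On the other hand $\Lambda_{l+1}\le\Lambda_l\exp(pJ_l/\Lambda_l)$. The main terms cancel in the product:
$$J_{l+1}\Lambda_{l+1}^\beta\le J_l\Lambda_l^\beta\,e^{CJ_l^-/L}+\epsilon_l\Lambda_{l+1}^\beta.$$
By (18), and since $\beta<2$, it follows that $J_l\Lambda_l^\beta\lesssim EL^\beta$ for all $l\le T$. Thus $\Lambda_l^{1+\beta}$ grows by $O(EL^\beta)$ at each step, and $\Lambda_T\lesssim LM^\vartheta$. By the definition of $\Lambda_T$ there is an $l\in[T/2,T)$ with
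$$J_l\lesssim EM^{\vartheta-1},\qquad G_l\lesssim LM^\vartheta.\tag{19}$$

*The cutoff.* Choose $c>0$ with $\vartheta+3cp<\alpha$, and put $\eta=M^{-3c}$. Define $y_2$ by $S_l(y_2)=\eta$. Then $y_2\le LM^\alpha$, since otherwise $G_l\gtrsim\eta^pLM^\alpha$, against (19). In particular $\omega\gtrsim1$ for $y\le y_2$, so
$$\int_{-\infty}^{y_2}j_l\lesssim\eta^{-p}EM^{\vartheta-1}.$$
Put $y_1=-LM^\alpha$. As all $j_i\ge0$, (16) gives
$$1-S_l(y_1)\le1-S_0(y_1)+CM\delta\lesssim\eta.$$

Let $0\le\zeta\le1$ be supported in $[y_1,y_2]$ and equal to $1$ on $[y_1+L,y_2-L]$, with $|\zeta'|\lesssim1/L$. The bounds on $S_l(y_2)$ and $1-S_l(y_1)$ show that $\|b_l-\zeta b_l\|^2\lesssim\eta$.

To estimate the energy, let $\zeta_0(x)=\big(\int_{-\infty}^{y_2}\chi_y(x)^2dy\big)^{1/2}$. The triangle inequality in $L^2(dy)$ gives $\mathcal E(\zeta_0b_l)\le\int_{-\infty}^{y_2}j_l$. On the support of $\zeta$ we have $\zeta_0^2\ge\frac12$, so (7) with $\phi=\zeta/\zeta_0$ gives
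$$\mathcal E(\zeta b_l)\lesssim\eta^{-p}EM^{\vartheta-1}+L^{-2}.$$
For $A$ large, $\zeta b_l/\|\zeta b_l\|$ belongs to $\mathcal C(LM^\alpha,EM^{\alpha-1})$ and is within $M^{-c}$ of $b_l$. ∎

Since $\mathcal T$ does not increase distances, the errors made in successive applications of this lemma simply add up.

**Theorem H2:** *Given $\alpha>\frac9{25}$, $K$ and $\varepsilon>0$, there is $C$ such that for all $L\ge1$, all $b\in\mathcal C(L,\pi)$ with $\|b'\|\le K$, and all $n\ge1$,*
$$\int_{|x|>CLn^\alpha}(\mathcal T^nb)^2\,dx\le\varepsilon^2.$$

**Proof:** Fix $\alpha_0$ with $\frac9{25}<\alpha_0<\min(\alpha,1)$, and let $A,c$ be given by Lemma H1 for $\alpha_0$. Fix $\gamma>0$ with $\gamma A\le\frac18$ and $\alpha_0+\gamma\le\alpha$.

Let $E_0>0$ be small. After enlarging $L$ by a constant factor, Theorem G1 provides $L_0=O(L)$ and $n_0\le L_0$ such that $\mathcal T^{n_0}b$ is within $E_0$ of $\mathcal C(L_0,E_0)$. We may assume $L_0^{1-\alpha_0}E_0^{\alpha_0}\ge1$. Define
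$$M_k=E_k^{-\gamma},\qquad L_{k+1}=L_kM_k^{\alpha_0},\qquad E_{k+1}=E_kM_k^{\alpha_0-1},\qquad t_k=L_k/E_k.$$
The product $L_k^{1-\alpha_0}E_k^{\alpha_0}$ does not depend on $k$. So $L_k\ge E_k^{-9/16}$, and $E_kL_k^2\ge E_k^{-1/8}\ge M_k^A$. Lemma H1 therefore applies at every stage.

We obtain times $n_k$, with $t_{k+1}/3\le n_{k+1}-n_k\le t_{k+1}$, such that $\mathcal T^{n_k}b$ is within $E_0+\sum_iM_i^{-c}$ of some $b^{(k)}\in\mathcal C(L_k,E_k)$. The $M_i$ grow doubly exponentially, so this distance is at most $\varepsilon/2$ if $E_0$ is small enough.

Let $n_k\le n<n_{k+1}$. Since $t_{k+1}E_k=M_kL_k$, Lemma D1 gives
$$\int|x|\,(\mathcal T^{n-n_k}b^{(k)})^2\lesssim M_kL_k+n^{1/3}.$$
For $k=0$ we have $M_0L_0=O(L)$. For $k\ge1$ we have $t_k\le3n$, $M_k\le t_k^\gamma$ and $L_k=L_0(t_k/t_0)^{\alpha_0}$, so $M_kL_k=O(Ln^\alpha)$. Markov's inequality concludes the proof for $n\ge n_0$. For $n<n_0$ apply Lemma D1 to $b$ itself. ∎

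## I. Back to the grid

Fix a smooth even cutoff $0\le\xi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $f\in H^1(\mathbb R)$, let $\Pi_\sigma f$ be the restriction of $\xi f$ to $\Theta_\sigma$.

A function $g\in H^1$ on the circle is at distance $O(\|g'\|/N)$ from the step function with the same values on the grid. Hence
$$\big\|g|_{\Theta_\sigma}\big\|=\|g\|+O(\|g'\|/N).\tag{20}$$
The same comparison applies to means, and to the mass in an arc enlarged by one cell.

**Lemma I1:** *Let $f\in H^1(\mathbb R)$ be even and nonnegative, with $\|f\|=1$, and let $0<s\le\frac14$. Then*
$$\langle\Pi_\sigma f\rangle+\big\|\mathcal G\Pi_\sigma f-\Pi_{-\sigma}|Hf|\big\|\lesssim\frac{1+\|f'\|}N+\big\||\theta|^sf\big\|+\big\||\theta|^sHf\big\|.$$

**Proof:** Call the right-hand side $X$. Let $g=\xi f$, viewed also as a function on the circle, and let $g^c$ be its conjugate function there. By Cauchy–Schwarz, $\|g\|_{L^1}\lesssim X$. With the comparison above this bounds the mean.

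For $|x|<N/2$, the operator $F$ sends $e^{ix\theta}$ to $e^{ix\theta}$ if $x\ge0$, and to $-e^{ix\theta}$ if $x<0$. The remaining frequencies of $g$ and of $g^c$ contribute $O(\|g'\|/N)$ on either grid, by (20). So $F\Pi_\sigma f$ is within $O(X)$ of the restriction of $ig^c$ to $\Theta_{-\sigma}$.

On $[-\pi,\pi]$ we have
$$g^c-\xi Hf=(g^c-Hg)-H\big((1-\xi)f\big)+(1-\xi)Hf.$$
The first term is $O(\|g\|_{L^1})$, because $\frac12\cot\frac v2-\frac1v$ is bounded for $|v|\le\pi+1$. The other two have norm $O(X)$. The derivative of $g^c-\xi Hf$ has norm $O(1+\|f'\|)$, so by (20) its restriction to the grid also has norm $O(X)$. Now take moduli. ∎

**Proof of Theorem A1:** Write $\mathcal L=\ln N$. Fix $\frac9{25}<\alpha''<\alpha'<\min(\alpha,1)$ and a small $\varepsilon>0$, and let $N$ be large. The constants in $O(\varepsilon)$ below are absolute.

*The first steps.* Take $\delta=2\mathcal L^2/N$. By (3), $\Psi_\delta(a_0)\lesssim\ln\mathcal L$. So Lemmas B1 and C2 give a time $l_0=O_\varepsilon(\ln\mathcal L)$ with
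$$\mu(a_{l_0},\mathcal L^2/N)\le\varepsilon^2.$$
By Lemma B2 there is $C_1=C_1(\varepsilon)$ such that the mass of $a_{l_0}$ in $|\theta|>\mathcal L^{C_1}/N$ is also at most $\varepsilon^2$.

Multiply $\tilde a_{l_0}$ by an even cutoff $\zeta$ with $|\theta\zeta'|\lesssim1$, equal to $1$ for $\mathcal L^2\le N|\theta|\le\mathcal L^{C_1}$ and supported in $\frac12\mathcal L^2\le N|\theta|\le2\mathcal L^{C_1}$. Normalize, and call the result $f_0$. By (2) and (20),
$$\|\theta f_0'\|\lesssim1,\qquad\|f_0'\|\lesssim N\mathcal L^{-2},\qquad\|a_{l_0}-\Pi f_0\|=O(\varepsilon).$$
The function $b_0$ defined by (4) lies in $\mathcal C(L,\pi)$ with $L=O_\varepsilon(\ln\mathcal L)$, and $\|b_0'\|\lesssim1$.

*The long middle stretch.* Let
$$f_{l+1}=|Hf_l|,\qquad n=\big\lfloor(\mathcal L-\mathcal L^{\alpha'})/\pi\big\rfloor,\qquad s=\mathcal L^{-1/3}.$$
Neither $H$ nor the absolute value increases $\|f'\|$, so $\|f_l'\|\lesssim N\mathcal L^{-2}$. By (4) and (6), for $l\le n$,
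$$\big\||\theta|^sf_l\big\|\le\exp\big(s(\pi l-\mathcal L+L)+Cs^3l\big)\lesssim\exp\big(-\mathcal L^{\alpha'-1/3}\big).$$
The error in Lemma I1 is therefore $O(\mathcal L^{-2})$ at each of these $n$ steps. Since $\mathcal G$ does not increase distances,
$$\|a_{l_0+n}-\Pi f_n\|=O(\varepsilon).\tag{21}$$

Lemma I1 also gives $\langle\Pi f_n\rangle=O(\mathcal L^{-2})$. Hence $\mathrm{Prob}_N(l_0+n)=O(\varepsilon^2)$. As $\mathrm{Prob}_N$ is nondecreasing and $\varepsilon$ is arbitrary, the first half of the theorem follows.

*The last steps.* Let $\delta_1=\exp(-2\mathcal L^{\alpha'})$. At time $n$, the range $|\theta|\le\delta_1$ corresponds to lags $x\ge\mathcal L^{\alpha'}-\pi$. This exceeds $CLn^{\alpha''}$ for large $N$, so by Theorem H2 the mass of $f_n$ in that range is at most $\varepsilon^2$. With (20) and (21) we get
$$\mu(a_{l_0+n},\delta_1/2)=O(\varepsilon^2).$$

Cut $a_{l_0+n}$ off between $\delta_1/4$ and $\delta_1/2$, and normalize. This gives a state $a$ at distance $O(\varepsilon)$ from it, vanishing for $|\theta|<\delta_1/4$, with $\mathcal D(a)\lesssim1$. By Theorem C3 there is $n'=O_\varepsilon(\mathcal L^{\alpha'})$ with $\langle\mathcal G^{n'}a\rangle^2\ge1-\varepsilon$. Using once more that $\mathcal G$ does not increase distances,
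$$\mathrm{Prob}_N(l_0+n+n')\ge1-O(\varepsilon).$$
For large $N$ we have $l_0+n+n'\le\mathcal L/\pi+\mathcal L^\alpha$. By monotonicity the second half follows. ∎

## J. Notes

**A.** The first algorithms with the constant $1/\pi$ are those of [CaCh26]. Theorem A1 has a smaller second-order term than the bounds quoted from that paper in the Introduction, but also a weaker guarantee: the error tends to zero, whereas theirs is zero.

**B.** The idea of exploiting a difference between the velocities of energy and of mass comes from the theory of dispersive equations; see Tao [Ta07] for the generalized Korteweg–de Vries equation. Here the quantitative gap comes from the sign of the solution. The integration by parts behind (10) is familiar from the study of thin film equations [Be96], and I claim no novelty for that inequality.

**C.** Equality holds in (10) for $g(x)=\cos^3x$ on $[-\frac\pi2,\frac\pi2]$, extended by zero. So the exponent $9/25$ cannot be lowered by improving that inequality.

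**D.** I expect the true exponent to be $1/3$, but have not proved it. At low frequencies the linear evolution is $\partial_lb=\frac{\pi^3}6\partial_x^3b$. This equation has the nonnegative self-similar solution $l^{-1/6}\mathrm{Ai}\big(-x/(2\pi^3l)^{1/3}\big)^2$. Cut off at its first zero, it is a natural candidate for the limiting shape of the greedy state.
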